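\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\modu}{mod}

\begin{document}

\title[Divergent horocycles from nearly colliding punctures]{Divergent Teichm\"uller horocycles from nearly colliding punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fortier Bourque's theorem that the horofunction compactification of the Teichm\"uller metric has divergent horocycles as soon as the complex dimension is at least two. The example is a sheared pillowcase on which two punctures nearly collide at regular intervals. Distances are estimated directly, from above with two explicit maps and from below with two round annuli.
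\end{abstract}

\maketitle

\section{Introduction}

Shearing a quadratic differential by the matrices
\[
h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad t\in\RR,
\]
produces a path in Teichm\"uller space called a horocycle. Its behaviour at infinity has been studied in the compactification of Gardiner and Masur \cite{GM}, which Liu and Su \cite{LS} identified with the horofunction compactification of the Teichm\"uller metric. Alberge \cite{Alberge} proved convergence when the horizontal foliation has a single cylinder, and both Alberge and Jiang--Su \cite{JS} proved it when that foliation is uniquely ergodic. Fortier Bourque \cite[Theorem 1.1]{FB} then showed that convergence can fail. The purpose of this note is to give an elementary proof of his theorem.

\begin{thm}[Fortier Bourque]\label{thm:main}
Let $S$ be a surface of genus $g$ with $p$ punctures, where $3g-3+p>1$. Then some horocycle in $\T(S)$ has no limit in the horofunction compactification of the Teichm\"uller metric.
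\end{thm}

The proof in \cite{FB} uses the Liu--Su isomorphism to turn the problem into one about extremal length. It computes limits along orbits of a Dehn multitwist, by means of Ivanov's intersection estimates and the continuity of extremal length on the space of measured foliations. It then tells these limits apart with the equality case of Jenkins's theorem and an analysis of the extremal annulus near its boundary. Those limits were put to further use in \cite{Azemar,AFB}, but we know of no other proof of the theorem.

None of these steps is needed here, because we choose a horocycle whose oscillation is large enough for crude estimates to detect. Place a puncture at a small height $\eps$ above the bottom seam of a pillowcase. Under the shear, it drifts around the pillowcase with period $1/\eps$, and each period begins with a near collision between this puncture and a corner. Seen from a suitable fixed surface, the dilatation required to reach the horocycle after $n$ periods is at least of order $n^2\log(1/\eps)$. A quarter of a period later the puncture has room to move, and the dilatation is at most an absolute constant times $n^2$. The distance from the starting point of the horocycle shows no such oscillation, so there is no limiting horofunction. The only background we use is Teichm\"uller's theorem, the length--area method, and the formula for the intersection number of a curve with its image under a Dehn twist.

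Several ideas come from earlier work. The pillowcase with an extra puncture, the comparison of two arithmetic progressions of times, and the passage to other surfaces by branched covers are all from \cite{FB}, where the extra puncture sits at mid-height. The two-parameter family in Section~\ref{sec:dist} is a Teichm\"uller polyplane in the sense of Gekhtman and Markovic \cite{GeM}. That one of its cylinders can collapse without the surface degenerating was exploited by Markovic \cite{Markovic} for a different purpose. Making twists cheap by means of a tall cylinder is familiar from Minsky's product regions theorem \cite{Minsky96}. Finally, the double covers in Section~\ref{sec:lift} also appear in \cite[proof of Lemma 4.1]{AFB}.

\section{Definitions}

We fix notation and state the standard facts on which the proof rests.

\subsection*{Teichm\"uller space}
Let $S$ be a closed oriented surface minus finitely many points, with negative Euler characteristic. Points of the Teichm\"uller space $\T(S)$ are represented by Riemann surfaces of finite type marked by $S$. For $X,Y\in\T(S)$, let $K(X,Y)$ be the least dilatation of a quasiconformal map $X\to Y$ homotopic to the change of marking. The Teichm\"uller distance is $d=\frac12\log K$.

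\subsection*{Quadratic differentials and horocycles}
Our quadratic differentials are non-zero and holomorphic, with at worst simple poles at the punctures. A \emph{natural coordinate} for $q$ is a chart $w$ in which $q=dw^2$. Composing these charts with $h_t$ defines a marked surface $X_t$, and the path $t\mapsto X_t$ is the \emph{horocycle} of $q$.

A homeomorphism is a \emph{Teichm\"uller map} if it has the form $w\mapsto \pm Lw+c$, for a fixed $L\in\mathrm{GL}_2^+(\RR)$, in natural coordinates for some quadratic differentials on its source and target. \emph{Teichm\"uller's theorem} says that every change of marking is homotopic to a Teichm\"uller map, and that a Teichm\"uller map has the least dilatation in its homotopy class \cite[Chapter 6]{Gardiner}.

For $z,z'$ in the upper half-plane $\HH$, let $\kappa(z,z')$ be the dilatation of the real-linear map that fixes $1$ and sends $z$ to $z'$. It satisfies $\kappa+\kappa^{-1}=2+|z-z'|^2/(\im z\,\im z')$, so that
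\begin{equation}\label{eq:kappa}
\kappa(z,u+z')\sim\frac{u^2}{\im z\,\im z'}\qquad\text{as the real number } u\to\infty.
\end{equation}
By Teichm\"uller's theorem, every horocycle satisfies
\begin{equation}\label{eq:disk}
K(X_0,X_t)=\kappa(i,t+i)\sim t^2\qquad\text{as }t\to\infty.
\end{equation}

\subsection*{The horofunction compactification}
Fix $b\in\T(S)$. A path $X_t$ converges in the horofunction compactification if the functions $d(\,\cdot\,,X_t)-d(b,X_t)$ converge locally uniformly. In that case, subtracting the values at two points shows that
\begin{equation}\label{eq:test}
\frac{K(Y,X_t)}{K(X_0,X_t)}\quad\text{has a finite limit for every }Y\in\T(S).
\end{equation}
This is the property that we will contradict.

\subsection*{Curves and annuli}
Write $I$ for the geometric intersection number of essential simple closed curves. If $T$ is a Dehn twist about $\alpha$, then
\begin{equation}\label{eq:twist}
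I(\gamma,T^n\gamma)=|n|\,I(\alpha,\gamma)^2
\end{equation}
for every such curve $\gamma$ and every $n\in\ZZ$ \cite[Proposition 3.2]{FM}.

The modulus $\modu U$ of an annulus $U$ is its height when it is represented as a flat cylinder of circumference $1$. The image of $U$ under a $K$-quasiconformal map has modulus at least $(\modu U)/K$. If two annuli $U$ and $V$ in a Riemann surface have core curves $\gamma$ and $\delta$, then
\begin{equation}\label{eq:cross}
I(\gamma,\delta)^2\,\modu U\,\modu V\le 1.
\end{equation}
This is a case of Minsky's inequality \cite[Lemma 5.1]{Minsky93}, and we recall the proof. Let $\rho$ be the flat metric of circumference $1$ on $V$, extended by zero. Its area is $\modu V$. Each horizontal circle of $U$ meets almost every horizontal circle of $V$ at least $I(\gamma,\delta)$ times, so its $\rho$-length is at least $I(\gamma,\delta)\modu V$. Applying the Cauchy--Schwarz inequality on each circle of $U$ and integrating gives $(I(\gamma,\delta)\modu V)^2\modu U\le\modu V$.

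\section{Distances between punctured pillowcases}\label{sec:dist}

Fix $p\ge5$. Given $\sigma,\tau\in\HH$, let $G$ be the group of maps
\[
w\mapsto\pm w+j+2k(\sigma+\tau),\qquad j,k\in\ZZ.
\]
The sphere $\CC/G$ is a pillowcase. It is obtained from the cylinder
\[
\{0\le\im w\le\im(\sigma+\tau)\}/\ZZ
\]
by folding each boundary circle into a seam, and its four corners are $0$, $\frac12$, $\sigma+\tau$ and $\sigma+\tau+\frac12$. Let $Z(\sigma,\tau)$ be this sphere punctured at the corners, at the point $\sigma$, and at the points $\sigma+\tau+\frac{j}{2p}$ of the top seam for $1\le j\le p-5$. It has $p$ punctures, and $dw^2$ descends to a quadratic differential on it. We call $P$ the puncture at $0$ and $Q$ the puncture at $\sigma$. The horizontal circle through $Q$ divides the pillowcase into a lower and an upper cylinder.

We mark $Z(\sigma,\tau)$ by $\Sigma:=Z(i,i)$ using the map
\[
x+iy\mapsto
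\begin{cases}
x+y\sigma&\text{if }0\le y\le1,\\
x+\sigma+(y-1)\tau&\text{if }1\le y\le2.
\end{cases}
\]
Changes of marking are affine on each of the two cylinders, and therefore
\begin{equation}\label{eq:affine}
K\big(Z(\sigma,\tau),Z(\sigma',\tau')\big)\le\max\{\kappa(\sigma,\sigma'),\kappa(\tau,\tau')\}.
\end{equation}
This bound deteriorates when the lower cylinder is thin. However, if $Q$ is far from the corners, then that cylinder can first be thickened at a bounded cost.

\begin{lem}\label{lem:slide}
If $\re\sigma\in\frac14+\ZZ$ and $\im\tau=1$, then
\[
K\big(Z(\sigma,\tau),Z(\sigma+\tfrac i8,\tau-\tfrac i8)\big)\le3.
\]
\end{lem}

\begin{proof}
The surfaces $Z_s=Z(\sigma+is,\tau-is)$ for $0\le s\le\frac18$ share the same pillowcase $\CC/G$ and differ only in the position of $Q$. Every non-trivial element of $G$ moves $\sigma$ by at least $\frac12$, so the disk $D=\{|w-\sigma|<\frac14\}$ embeds in $\CC/G$. Its image avoids the corners and the top seam, hence contains no puncture other than $Q$. Define $f_s$ to be the identity outside $D$ and
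\[
f_s(w)=w+is\,(1-4|w-\sigma|)\qquad\text{for }w\in D.
\]
On $D$, this map differs from the identity by a $\frac12$-Lipschitz function that vanishes on $\partial D$. It is thus a homeomorphism of $D$ that scales distances by factors between $\frac12$ and $\frac32$, and it sends $\sigma$ to $\sigma+is$. It follows that $f_s:Z_0\to Z_s$ is $3$-quasiconformal. If $m_s:Z_0\to Z_s$ is the change of marking, then $s\mapsto m_s^{-1}\circ f_s$ is an isotopy starting at the identity, so $f_s$ is homotopic to $m_s$.
\end{proof}

When $Q$ lies just above $P$, there is instead a lower bound.

\begin{lem}\label{lem:collide}
If $n\in\ZZ$, $\;0<y,y'<\frac12$, and $\im\tau,\im\tau'\ge1$, then
\[
K\big(Z(iy,\tau),Z(n+iy',\tau')\big)\ge\frac{16n^2}{\pi^2}\,\log\frac1{2y}\,\log\frac1{2y'}.
\]
\end{lem}

\begin{proof}
In $\Sigma$, the segment from $n$ to $i$ projects to an arc joining $P$ to $Q$. Let $\gamma_n$ be the boundary of a regular neighborhood of this arc. Then $\gamma_n=T^n\gamma_0$, where $T$ is a Dehn twist about the core curve $\alpha$ of the lower cylinder. The curves $\alpha$ and $\gamma_0$ cross twice. They cannot be made disjoint, since $\alpha$ cuts off the pair of punctures $\{P,\frac12\}$ from the others while $\gamma_0$ cuts off $\{P,Q\}$. Closed curves on a sphere cross an even number of times, so $I(\alpha,\gamma_0)=2$, and \eqref{eq:twist} gives $I(\gamma_0,\gamma_n)=4|n|$.

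In $Z(n+iy',\tau')$, the arc becomes the segment from $n$ to $n+iy'$, which is equivalent to the segment from $0$ to $iy'$. The quotient of the disk $\{|w|<\frac12\}$ by $w\mapsto-w$ embeds in the pillowcase, and the only punctures it contains are $P$ and $Q$. Hence
\[
V=\{y'<|w|<\tfrac12\}/(w\sim-w)
\]
is an annulus in $Z(n+iy',\tau')$ with core curve $\gamma_n$ and modulus $\frac1\pi\log\frac1{2y'}$. In the same way, $Z(iy,\tau)$ contains an annulus with core curve $\gamma_0$ and modulus $\frac1\pi\log\frac1{2y}$. A $K$-quasiconformal map homotopic to the change of marking sends the latter to an annulus $U$ with core curve $\gamma_0$ and modulus at least $\frac1{\pi K}\log\frac1{2y}$. Now apply \eqref{eq:cross} to $U$ and $V$.
\end{proof}

\section{A divergent horocycle on every sphere}\label{sec:example}

Fix $0<\eps\le e^{-100}$ and let
\[
X_t=Z\big(\eps(t+i),\,t+i\big),\qquad Y=Z\big(i/8,\,i/\eps^2\big).
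\]
The change of marking $X_0\to X_t$ has linear part $h_t$ on both cylinders, so $t\mapsto X_t$ is the horocycle of $dw^2$ on $X_0$.

\begin{prop}\label{prop:sphere}
The ratio $K(Y,X_t)/K(X_0,X_t)$ has no limit as $t\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:disk}, it suffices to show that $K(Y,X_t)/(\eps t)^2$ has no limit.

If $\eps t$ is a positive integer, then Lemma~\ref{lem:collide} applies with $n=\eps t$, $y=\frac18$ and $y'=\eps$. Since $16\log4>2\pi^2$, it gives
\begin{equation}\label{eq:lower}
\frac{K(Y,X_t)}{(\eps t)^2}\ge2\log\frac1{2\eps}>198.
\end{equation}

If $\eps t\in\frac14+\ZZ$, then Lemma~\ref{lem:slide} applies to $X_t$. Combining it with \eqref{eq:affine} and the triangle inequality, we get
\[
K(Y,X_t)\le3\max\Big\{\kappa\big(\tfrac i8,\ \eps t+(\eps+\tfrac18)i\big),\ \kappa\big(\tfrac{i}{\eps^{2}},\ t+\tfrac78i\big)\Big\}.
\]
By \eqref{eq:kappa}, the two entries of the maximum are asymptotic to $\frac{64}{1+8\eps}(\eps t)^2$ and $\frac87(\eps t)^2$. For all large $t$ of this form we therefore have
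\begin{equation}\label{eq:upper}
\frac{K(Y,X_t)}{(\eps t)^2}\le192.
\end{equation}
The bounds \eqref{eq:lower} and \eqref{eq:upper} rule out a limit.
\end{proof}

\section{Lifting the example to positive genus}\label{sec:lift}

Since the example is available on every sphere with at least five punctures, one double cover suffices for each remaining surface.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g=0$, then $p\ge5$, and the horocycle of Proposition~\ref{prop:sphere} violates \eqref{eq:test}.

Suppose that $g\ge1$, and let $\Sigma$ be the sphere with $2g+2+\lfloor p/2\rfloor$ punctures. This number is at least $5$, because $p\ge2$ when $g=1$. Fill in the punctures and take the double cover branched over $2g+2$ of them, which has genus $g$. Remove from it both preimages of each of the other $\lfloor p/2\rfloor$ punctures, and also one ramification point if $p$ is odd. The result has $p$ punctures, and we identify it with $S$.

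Isotopies of $\Sigma$ lift to $S$, so pulling back complex structures defines a map $\iota:\T(\Sigma)\to\T(S)$. Quadratic differentials pull back to quadratic differentials, because a simple pole becomes regular at a ramification point: if $z=u^2$, then $dz^2/z=4\,du^2$. Consequently, horocycles lift to horocycles, and Teichm\"uller maps lift to Teichm\"uller maps with the same dilatation. By Teichm\"uller's theorem, $\iota$ preserves $K$. With $X_t$ and $Y$ as in Proposition~\ref{prop:sphere}, the ratio
\[
\frac{K(\iota(Y),\iota(X_t))}{K(\iota(X_0),\iota(X_t))}=\frac{K(Y,X_t)}{K(X_0,X_t)}
\]
has no limit. Thus the horocycle $\iota(X_t)$ violates \eqref{eq:test}.
\end{proof}

\section{Concluding remark}

By \eqref{eq:lower} and \eqref{eq:upper}, the upper and lower limits of $d(Y,X_t)-d(X_0,X_t)$ differ by at least $\frac12\log\big(\frac1{96}\log\frac1{2\eps}\big)$, which can be made as large as we like. On the other hand, our estimates do not identify any accumulation point of the horocycle, and they give no information unless $\eps$ is small. In particular, they do not apply to the specific horocycle studied in \cite{FB}, which corresponds to $p=5$ and $\eps=1$.

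\end{document}
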